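\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newcommand{\E}{\mathbf{E}\,}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\begin{trivlist}\item[]
\noindent\textbf{Proof:}}{$\Box$\par\end{trivlist}}

\title{Optimal Entropy Bounds for Maximal Repetition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  D\k{e}bowski bounded the length of the longest repeat in a sample
  from a stationary process from above by a conditional R\'enyi
  entropy and from below by the Shannon entropy. We find the optimal
  form of both bounds. If the conditional R\'enyi entropy of order
  $\gamma>1$ of $k$ symbols is at least $Bk^\beta$, then the longest
  repeat among $n$ symbols is almost surely at most
  $(\kappa+o(1))(B^{-1}\log n)^{1/\beta}$. We give a variational
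  formula for the best constant $\kappa$ for all $\gamma$ and
  $0<\beta\le1$. It yields $\kappa=(2\gamma-1)/(\gamma-1)$ for
  $\beta=1$, and $\kappa=2$ for the average conditional min-entropy
  and every $\beta$. If the Shannon entropy is at most $Bk^\beta$ with
  $\beta<1$, the valid lower bounds are characterized by a series
  test, which excludes the critical exponent $1/\beta$. Finally, we
  confirm D\k{e}bowski's conjecture that the unconditional R\'enyi
  entropy cannot replace these entropies: it fails in each of the two
  bounds.
  \\[1em]
  \textbf{Keywords}: maximal repetition, conditional R\'enyi
  entropies, guessing, renewal processes, Toeplitz sequences
\end{abstract}

\section{Motivation and main results}
\label{secIntro}

For a string $x_1^n=(x_1,\dots,x_n)$, the number
\begin{align}
  L(x_1^n):=\max\{k: x_{j+1}^{j+k}=x_{i+1}^{i+k}\text{ for some }
  0\le j<i\le n-k\}
\end{align}
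is called its maximal repetition. For a stationary process
$(X_i)_{i\in\mathbb{Z}}$ that mixes fast enough, $L(X_1^n)/\log n$
tends to $2/h_2$, where $h_2$ is the collision entropy rate; see
\cite{Szpankowski} and, for a recent version, \cite{Shaabanian}.
Texts in natural language behave differently. Their maximal repetition
is close to $A(\log n)^\alpha$ with $\alpha\approx3$ \cite{D15}. This
raises the question of what entropies say about maximal repetition
when only stationarity is assumed.

Let us fix the notation. Logarithms are natural and alphabets are
countable. Throughout the paper,
\begin{align*}
  B>0,\quad 0<\beta\le1,\quad \alpha:=1/\beta,\quad
  1<\gamma\le\infty,\quad q:=1-1/\gamma,
\end{align*}
and $\nu$ is a finite number in $[1,\gamma]$. We write
$H(k):=\E[-\log P(X_1^k)]$ for the Shannon entropy and
$H_\gamma(k):=-q^{-1}\log\|P(X_1^k=\cdot)\|_\gamma$ for the R\'enyi
entropy, where $\|\cdot\|_\gamma$ is the $\ell_\gamma$ norm. Several
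conditional R\'enyi entropies have been applied to our problem. To
treat them together, we use the two-parameter family of
\cite{HayashiTan,LiLiYu},
\begin{align}
  H_{\gamma,\nu}(k|N):=-\frac{1}{q\nu}\log\E
  \big\|P(X_1^k=\cdot\,|X_{-N}^0)\big\|_\gamma^\nu .
\end{align}
The case $\nu=\gamma$ is the entropy used in \cite{D18}, the case
$\nu=1$ is Arimoto's entropy, and $(\gamma,\nu)=(\infty,1)$ is the
average conditional min-entropy used in \cite{D23}. By the Jensen
inequality, further conditioning can only decrease these entropies.

The main results of D\k{e}bowski \cite[Theorems 7 and 8]{D18} are two
implications for stationary processes, the second one for a $D$-ary
alphabet and $\gamma<\infty$:
\begin{align}
  \label{OldLower}
  H(k)\le Bk^\beta &\implies L(X_1^n)>(\log n)^{\alpha'},
  &&\alpha'<\alpha,
  \\
  \label{OldUpper}
  H_{\gamma,\gamma}(k|D^k)\ge Bk^\beta &\implies L(X_1^n)<A(\log n)^\alpha,
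  &&A>\Big(\frac{\gamma+1}{q}\Big)^{\alpha}B^{-\alpha}.
\end{align}
The premises are assumed for large $k$ and the conclusions hold for
large $n$ almost surely. In \cite{D23}, the upper bound was extended
to countable alphabets, shorter contexts, and the average conditional
min-entropy. Since $H_{\infty,1}\ge qH_{\gamma,\nu}$, the result stated
there gives (\ref{OldUpper}) with the constant $(3/q)^\alpha$ in front
of $B^{-\alpha}$, and the union bound in its proof gives
$(2/q)^\alpha$. We know of no better constant in the literature. The
lower bound was strengthened in \cite{D23} under an additional short
memory condition.

Our first goal is the best constant in the upper bound. For
$a\in[0,1]$ and $0\le u'<u$, put
\begin{align}
  \Phi_a(u)&:=\min\{u,a\}+(u-1)_+,\qquad \Psi_a(u):=u-\Phi_a(u),
  \\
  \label{Cost}
  c_a(u',u)&:=u-u'+\frac1q\Big[\frac{\Phi_a(u)}{\gamma}
  +\Big(\frac1\nu-\frac1\gamma\Big)\Phi_a(u')\Big]
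  \\
  \label{CostII}
  &\phantom{:}=\Psi_a(u)-\Psi_a(u')
  +\frac1q\Big[\Phi_a(u)-\Big(1-\frac1\nu\Big)\Phi_a(u')\Big].
\end{align}
Note that $\Psi_a(u)=0$ for $u\le a$, that $\Psi_a(u)=1-a-(1-u)_+$ for
$u\ge a$, and that $\Phi_a(2-a)=1$. Define
\begin{align}
  \label{Kappa}
  \kappa_a:=\inf\sum_{r=1}^m c_a(u_{r-1},u_r)^\alpha,
  \qquad
  \kappa=\kappa(\beta,\gamma,\nu):=\sup_{0\le a\le1}\kappa_a ,
\end{align}
where the infimum runs over all $m\ge1$ and all partitions
$0=u_0<u_1<\dots<u_m=2-a$. We call the sum in (\ref{Kappa}) the cost
of the partition.

\begin{theorem}
  \label{theoUpper}
  Suppose that a stationary process satisfies
  $H_{\gamma,\nu}(k|N(k))\ge Bk^\beta$ for large $k$, where
  $k^{-\beta}\log N(k)\to\infty$. Then
  \begin{align}
    \limsup_{n\to\infty}\frac{L(X_1^n)}{(\log n)^\alpha}
    \le\kappa B^{-\alpha}\text{ a.s.}
  \end{align}
  If $\beta=1$ or $(\gamma,\nu)=(\infty,1)$, it suffices that
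  $N(k)\ge\exp(Bk^\beta)$ for large $k$.
\end{theorem}
The theorem applies whenever the premise of (\ref{OldUpper}) holds,
since that premise forces $Bk^\beta\le k\log D$. The next result says
that the constant cannot be lowered for any values of the parameters,
even if the process is ergodic and we condition on the whole past.

\begin{theorem}
  \label{theoSharp}
  For every $A<\kappa B^{-\alpha}$ there is a stationary ergodic
  process over a finite alphabet such that
  $H_{\gamma,\nu}(k|\infty)\ge Bk^\beta$ for large $k$ and, almost
  surely, $L(X_1^n)>A(\log n)^\alpha$ for large $n$.
\end{theorem}

We do not have a closed form of (\ref{Kappa}) in general, but two
important cases can be evaluated.

\begin{theorem}
  \label{theoValues}
  We always have $\kappa\le\min\{(1+1/q)^\alpha,2q^{-\alpha}\}$.
  Moreover:
  \begin{enumerate}
  \item[(i)] If $\beta=1$ then $\kappa=1+1/q$, which is
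    $(2\gamma-1)/(\gamma-1)$ for $\gamma<\infty$.
  \item[(ii)] If $(\gamma,\nu)=(\infty,1)$ then $\kappa=2$ for every
    $\beta$.
  \item[(iii)] If $\nu=\gamma$ then
    $\kappa\le m\,(2/m+1/(\gamma-1))^\alpha$ for every integer $m\ge1$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  We have $c_a(0,2-a)=1-a+1/q$, whereas $c_a(0,1)$ and $c_a(1,2-a)$
  are at most $1/q$. So the general bounds come from the partitions
  $\{0,2-a\}$ and $\{0,1,2-a\}$. For $\alpha=1$ every partition costs
  at least $1-a+1/q$ by (\ref{Cost}), which gives (i). The partition
  into $m$ equal parts gives (iii).

  For (ii), it remains to show that $\kappa_a\ge2$ for $a=2-2^\beta$.
  Given a partition, let $d_r:=\Psi_a(u_r)-\Psi_a(u_{r-1})$. These
  numbers are nonnegative and sum to $1-a$. By (\ref{CostII}), the
  last step contributes $(1+d_m)^\alpha$ and each earlier step with
  $d_r>0$ contributes at least $(a+d_r)^\alpha$. Let $j$ be the number
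  of such earlier steps. If $j=0$, the cost is at least
  $(2-a)^\alpha=2$. If $j\ge1$, moving $d_m$ to one of these steps
  does not increase our lower bound, by convexity and $a+d_r\le1$. The
  Jensen inequality then bounds the cost below by
  $1+j(a+(1-a)/j)^\alpha$. This is at least $2$ if
  $1+a(j-1)-j^{1-\beta}\ge0$. The last expression is convex in $j$,
  vanishes at $j=1$, and equals $(2-2^\beta)(1-2^{-\beta})\ge0$ at
  $j=2$. Hence it is nonnegative for all integers $j\ge1$.
\end{proof}
For instance, take $\gamma=\nu=2$ and the empirical exponent
$\alpha=3$. The constant in (\ref{OldUpper}) is $216$ and the union
bound gives $64$, whereas $\kappa\le13.5$ by (iii) with $m=4$. For the
min-entropy, the constants $3^\alpha$ and $2^\alpha$ are replaced by $2$.

We turn to the lower bound. Implication (\ref{OldLower}) leaves open
what happens at the exponent $\alpha$ itself. For $\beta=1$ and an
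ergodic process over a finite alphabet, a bound of order $\log n$ does
hold \cite{OrnsteinWeiss,Shields}. For $\beta<1$ the analogous bound is
false, and we can say exactly how much must be given up.

\begin{theorem}
  \label{theoLower}
  Let $\beta<1$, let $\varphi:[0,\infty)\to[1,\infty)$ be
  nondecreasing, and put
  $\ell_\varphi(n):=[\log n/\varphi(\log\log n)]^\alpha$.
  \begin{enumerate}
  \item[(i)] If $\sum_{m}1/\varphi(m)<\infty$, then every stationary
    process with $H(k)\le Bk^\beta$ for large $k$ satisfies
    $\lim_n L(X_1^n)/\ell_\varphi(n)=\infty$ a.s.
  \item[(ii)] If $\sum_{m}1/\varphi(m)=\infty$, then some stationary
    ergodic process over four letters with $H(k)\le Bk^\beta$ for
    large $k$ satisfies $\liminf_n L(X_1^n)/\ell_\varphi(n)=0$ a.s.
  \end{enumerate}
\end{theorem}
In particular, $(\log n)^\alpha/(\log\log n)^{\alpha+\epsilon}$ is a
valid lower bound for every $\epsilon>0$ but not for $\epsilon=0$.

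Finally, it was asked in \cite{D18} whether the entropies in
(\ref{OldLower}) and (\ref{OldUpper}) can be replaced by the
unconditional entropy $H_\gamma(k)$. A negative answer was conjectured
there. We show that each of the two replacements fails by a wide margin.

\begin{theorem}
  \label{theoQuestion}
  There are two binary stationary ergodic processes such that, for all
  $\gamma\in(1,\infty]$, respectively:
  \begin{enumerate}
  \item[(i)] $H_\gamma(k)\ge\frac12k\log2$ for all $k$, but
    $L(X_1^n)\ge n/(\log n)^5$ for large $n$ a.s.;
  \item[(ii)] $H_\gamma(k)=O(\log k)$, but $L(X_1^n)=O(\log n)$ a.s.
  \end{enumerate}
\end{theorem}

Let us comment on the methods and their origins. The proofs in
\cite{D18,D23} rule out a repeat of length $k$ using the entropy of
blocks of the same length. We cut the repeat into pieces and treat
each piece as a problem of guessing with a list. The candidates that
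survive one piece form the lists for the next one, and formula
(\ref{Kappa}) optimizes the cuts. The link between guessing and
conditional R\'enyi entropy goes back to Ar{\i}kan \cite{Arikan}.
Planting rare copies to produce long repeats, as we do for Theorems
\ref{theoSharp} and \ref{theoQuestion}(i), is an idea of Shields
\cite{Shields}. Theorem \ref{theoQuestion}(ii) exploits burstiness,
which was named in \cite{D23} as a likely obstacle to a lower bound by
$H_\infty(k)$. Theorem \ref{theoLower}(i) only needs a more careful use
of an inequality from \cite{D18}. The substance of that theorem is part
(ii), whose example is a Toeplitz-type sequence, cf.\
\cite{JacobsKeane}.

Sections \ref{secUpper}, \ref{secSharp}, \ref{secLower}, and
\ref{secQuestion} contain the proofs of Theorems \ref{theoUpper},
\ref{theoSharp}, \ref{theoLower}, and \ref{theoQuestion},
respectively. The last of them reuses a construction from Section
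\ref{secSharp}.

\section{Proof of Theorem \ref{theoUpper}}
\label{secUpper}

By \emph{lists} we mean finite sets $\A_i$ of strings of length $k$,
where $0\le i\le n-k$ and $\A_i$ is a function of $X_1^i$. There is a
\emph{hit} at time $i$ if $X_{i+1}^{i+k}\in\A_i$. The entropy enters
the proof only through the following bound on the number of hits.

\begin{lemma}
  \label{lemLists}
  For a stationary process and any $\ell,\vartheta,y>0$, the number
  $Z$ of hits satisfies
  \begin{align}
    P\Big(Z\ge y,\ \max_i|\A_i|\le\ell,\ \sum_i|\A_i|\le\vartheta n\ell\Big)
    \le\frac{n\,\vartheta^{1-1/\nu}\ell^q\,e^{-qH_{\gamma,\nu}(k|n)}}{y}.
  \end{align}
\end{lemma}
\begin{proof}
  Replace $\A_i$ by the empty set if $|\A_i|>\ell$ or
  $\sum_{j\le i}|\A_j|>\vartheta n\ell$. The new sets are lists and
  coincide with the old ones on the event in question. So we may
  assume that both size constraints always hold. Let
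  $Q_i:=\|P(X_{i+1}^{i+k}=\cdot\,|X_1^i)\|_\gamma$. By stationarity
  and the Jensen inequality,
  $\E Q_i^\nu\le e^{-q\nu H_{\gamma,\nu}(k|n)}$. The H\"older
  inequality and $q\ge1-1/\nu$ give
  \begin{align*}
    P(X_{i+1}^{i+k}\in\A_i|X_1^i)\le|\A_i|^qQ_i
    \le\ell^q(|\A_i|/\ell)^{1-1/\nu}Q_i .
  \end{align*}
  By another application of the H\"older inequality,
  $\E Z\le\ell^q(\vartheta n)^{1-1/\nu}(\sum_i\E Q_i^\nu)^{1/\nu}$.
  The claim follows by the Markov inequality.
\end{proof}

Next we choose the parameters. Fix $\kappa<\kappa'<\kappa''$. For each
$a\in[0,1]$ select a partition $(u_r)_{r=0}^m$ of $[0,2-a]$ with cost
less than $\kappa'$. A rescaled partition works also for nearby values
of $a$. Hence, by compactness, we can keep $m$ bounded uniformly in
$a$. If $\beta=1$, we select $\{0,2-a\}$. If $\beta<1$ and
$(\gamma,\nu)=(\infty,1)$, we select $\{0,1,2-a\}$. These choices are
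allowed by Theorem \ref{theoValues}. Suppressing the dependence on
$a$, write
\begin{align*}
  c_r:=c_a(u_{r-1},u_r),\qquad \theta_r:=\Phi_a(u_r),\qquad
  w_r:=\Psi_a(u_r)=u_r-\theta_r .
\end{align*}
Since $m$ and $c_r$ are bounded, there is $\epsilon=1/G$, with $G$ a
positive integer, such that
$\sum_r(c_r+6\epsilon/q)^\alpha<\kappa''$ for all $a$. From now on,
$a\in\{\epsilon,2\epsilon,\dots,1\}$ and $n$ is large. Put
\begin{align*}
  k_r&:=\big\lceil[(c_r+6\epsilon/q)B^{-1}\log n]^\alpha\big\rceil,
  & t_r&:=k_1+\dots+k_r,\quad t_0:=0,
  \\
  K&:=\big\lfloor\kappa''(B^{-1}\log n)^\alpha\big\rfloor,
  & M_r&:=n^{(1-u_r)_++\epsilon}.
\end{align*}
Then $t_m\le K$ and $N(k_r)\ge n$. In the two special cases of the
theorem, the latter holds because $c_r\ge1$. Consequently,
$H_{\gamma,\nu}(k_r|n)\ge(c_r+6\epsilon/q)\log n$.

Let $\mu\ge1$ be deterministic. Apply Lemma \ref{lemLists} to lists of
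strings of length $k_r$, with $\ell=\mu n^{w_r-w_{r-1}}$ and
$\vartheta=n^{-\theta_{r-1}}$. By (\ref{CostII}), the numerator in the
lemma is at most $\mu n^{1-\theta_r-6\epsilon}$. Hence, outside an
event of probability at most $n^{-\epsilon}$,
\begin{align}
  \label{Rule}
  \left.
  \begin{aligned}
    \textstyle\max_i|\A_i|&\le\mu n^{w_r-w_{r-1}}\\
    \textstyle\sum_i|\A_i|&\le\mu n^{1-u_{r-1}+w_r}
  \end{aligned}
  \right\}
  \implies Z\le\mu n^{1-\theta_r-5\epsilon}.
\end{align}
We will use (\ref{Rule}) a number of times that does not depend on
$n$. Below, ``with high probability'' means outside an event of
probability $O(n^{-\epsilon})$.

Let $F_i(y)$ be the number of possibly overlapping occurrences of a
string $y$ in $X_1^i$. For the empty string it equals $i+1\le M_0$.
For $j\ge0$ and $j+K\le i\le n$, we call position $j$
\emph{$a$-regular at time $i$} if
\begin{align}
  F_i(X_{j+1}^{j+t_r})\le M_r\quad\text{for all } r=0,1,\dots,m .
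\end{align}
This property depends only on $X_1^i$. A position that is irregular at
time $i$ remains irregular at time $n$.

\begin{lemma}
  \label{lemRegular}
  With high probability, at most $n^{1-a-\epsilon}$ positions are
  $a$-irregular at time $n$.
\end{lemma}
\begin{proof}
  Fix $r\ge1$, and let $y$ and $z$ denote strings of lengths $t_{r-1}$
  and $k_r$. Call $yz$ \emph{critical} if $F_n(y)\le M_{r-1}$ and
  $F_n(yz)>M_r$. Every irregular position is followed by a critical
  string for some $r$, so we will count occurrences of critical strings.

  Put $h:=M_r/(2G+2)$, so that $h\ge2K$ for large $n$. For
  $g=1,\dots,G+1$, let $\mathcal{V}_g$ be the set of strings $yz$ such
  that, for some $i\le n$,
  \begin{align}
    \label{Rung}
    F_i(y)\le M_{r-1}\quad\text{and}\quad F_i(yz)\ge gh .
  \end{align}
  For each $g$ we define lists as follows. If $i<t_{r-1}$ then $\A_i$
  is empty. Otherwise, let $y$ be the suffix of $X_1^i$ and let $\A_i$
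  consist of all $z$ that satisfy (\ref{Rung}). Let $Z_g$ be the number
  of hits. Each $yz\in\mathcal{V}_g$ is listed at most $M_{r-1}$
  times, and $\sum_zF_i(yz)\le F_i(y)$. Hence
  \begin{align}
    \label{Sizes}
    \sum_i|\A_i|\le M_{r-1}|\mathcal{V}_g|,\qquad
    \max_i|\A_i|\le\min\{|\mathcal{V}_g|,M_{r-1}/h\}.
  \end{align}
  When the part $y$ of the $d$-th occurrence of $yz$ ends, at least
  $d-k_r$ occurrences of $yz$ are complete. So if $F_i(y)\le M_{r-1}$,
  then all but at most $gh+K$ occurrences of $yz$ in $X_1^i$ produce
  hits. This has two consequences. First,
  $|\mathcal{V}_{g+1}|\le2Z_g/h$ for $g\le G$. Second, since
  $(G+1)h+K\le2M_r/3$, the critical strings have at most $3Z_{G+1}$
  occurrences in total.

  Let $\mu_g:=n^{1-(g-1)\epsilon}\ge1$. We claim that, with high
  probability,
  \begin{align}
    \label{Ladder}
    |\mathcal{V}_g|\le\mu_gn^{w_r},\qquad
    Z_g\le\mu_gn^{1-\theta_r-4\epsilon},\qquad g=1,\dots,G+1 .
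  \end{align}
  The first inequality is trivial for $g=1$. Suppose that it holds for
  some $g$. If $u_{r-1}\le a$ then $w_{r-1}=0$, and if $u_{r-1}>a$ then
  $M_{r-1}/h=(2G+2)n^{w_r-w_{r-1}}$. In both cases, (\ref{Sizes})
  verifies the premises of (\ref{Rule}) with $\mu=\mu_gn^\epsilon$.
  This gives the second inequality in (\ref{Ladder}). For $g\le G$,
  using $M_r\ge n^{1-u_r+\epsilon}$, we then obtain
  \begin{align*}
    |\mathcal{V}_{g+1}|\le(4G+4)\mu_gn^{w_r-5\epsilon}\le\mu_{g+1}n^{w_r},
  \end{align*}
  which completes the induction.

  As $\mu_{G+1}=1$, the critical strings have at most
  $3n^{1-\theta_r-4\epsilon}$ occurrences. If $u_r\le a$, then
  $\theta_r=u_r$ and this number is less than $M_r$, so there are no
  critical strings. If $u_r>a$, then $\theta_r\ge a$. Summing over $r$,
  we find at most $3mn^{1-a-4\epsilon}\le n^{1-a-\epsilon}$ irregular
  positions.
\end{proof}

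Now we can count the repeats themselves.

\begin{lemma}
  \label{lemPairs}
  With high probability, $L(X_1^n)<K$.
\end{lemma}
\begin{proof}
  Consider pairs $(j,i)$ with $0\le j<i\le n-K$. A pair \emph{matches
    to length $t$} if $X_{j+1}^{j+t}=X_{i+1}^{i+t}$. Let
  $\mathcal{C}_a$ be the set of pairs with $i\ge j+K$ for which $a$ is
  the least element of $\{\epsilon,\dots,1\}$ such that $j$ is
  $a$-regular at time $i$. Whether $(j,i)\in\mathcal{C}_a$ depends
  only on $X_1^i$. By Lemma \ref{lemRegular}, with high probability
  there are no $1$-irregular positions, so every pair with $i\ge j+K$
  lies in some $\mathcal{C}_a$. Also with high probability, at most
  $n^{1-a+\epsilon}$ values of $j$ appear in $\mathcal{C}_a$. This is
  trivial for $a=\epsilon$, and otherwise it follows from Lemma
  \ref{lemRegular} for $a-\epsilon$.

  Fix $a$ and let $Y_r$ be the number of pairs in $\mathcal{C}_a$ that
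  match to length $t_r$. By regularity, a given $i$ appears in at most
  $M_r$ of these pairs. A given $j$ appears in at most $M_r+K$ of
  them, by its regularity at the time of its last partner $i$. So if
  $\rho$ is the last index with $u_\rho<1$, then
  \begin{align*}
    Y_\rho\le n^{1-a+\epsilon}(M_\rho+K)\le n^{2-a-u_\rho+3\epsilon}.
  \end{align*}
  Note that $\rho<m$. Let $r>\rho$, so that $w_r=1-a$ and
  $M_r=n^\epsilon$. Suppose that
  $Y_{r-1}\le n^{2-a-u_{r-1}+3\epsilon}$. For each pair
  $(j,i)\in\mathcal{C}_a$ that matches to length $t_{r-1}$, put the
  string $X_{j+t_{r-1}+1}^{j+t_r}$ on the list $\A_{i+t_{r-1}}$. The
  total size of the lists is at most $Y_{r-1}$, and each list has size
  at most
  $\min\{M_{r-1},n^{1-a+\epsilon}\}=n^{w_r-w_{r-1}+\epsilon}$. Thus
  (\ref{Rule}) applies with $\mu=n^{3\epsilon}$. Every pair counted by
  $Y_r$ produces a hit, and each hit comes from at most $n^\epsilon$
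  such pairs. Hence, with high probability,
  \begin{align}
    \label{PairStep}
    Y_r\le n^\epsilon\cdot n^{1-\theta_r-2\epsilon}=n^{2-a-u_r-\epsilon}.
  \end{align}
  By induction, $Y_m\le n^{-\epsilon}$, that is, $Y_m=0$.

  It remains to treat the pairs with $i-j<K$. We use the partition for
  $a=1$, for which all $w_r$ vanish, and we let $Y_r$ count those of
  these pairs that match to length $t_r$. Each $i$ appears in at most
  $K\le n^\epsilon$ pairs, so $Y_0\le n^{1+\epsilon}$. The only string
  that extends a match from length $t_{r-1}$ to $t_r$ is obtained by
  continuing $X_{j+1}^{i}$ periodically, so it is a function of
  $X_1^i$. Putting these strings on the lists $\A_{i+t_{r-1}}$, we
  obtain (\ref{PairStep}) for $r=1,\dots,m$ as before. Again $Y_m=0$.
  Since $t_m\le K$ for every $a$, no pair matches to length $K$.
\end{proof}

By Lemma \ref{lemPairs} and the Borel-Cantelli lemma, almost surely
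$L(X_1^n)<\kappa''(B^{-1}\log n)^\alpha$ for all large $n$ of the form
$2^l$. Maximal repetition is nondecreasing in $n$, and
$(l+1)/l\to1$. Letting $\kappa''$ decrease to $\kappa$, we obtain
Theorem \ref{theoUpper}.

\section{Proof of Theorem \ref{theoSharp}}
\label{secSharp}

We begin with a standard renewal construction. For $l\ge l_0$, let
$W_l$ be a random string of a deterministic length $d_l$. An
\emph{epoch} is obtained by drawing a \emph{type} $l$ with probability
$p_l$ proportional to $1/(l^2d_l)$ and then drawing a copy of $W_l$.
Its mean length is finite. We concatenate independent epochs in both
directions, where the epoch that covers the origin is length-biased
and the origin is uniformly placed in it. The resulting
\emph{concatenation process} is stationary and ergodic, being a factor
of a tower of finite mean height over an IID process. The types and
the boundaries of the epochs form the \emph{skeleton}. Given the
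skeleton, the epochs are independent copies of the respective $W_l$.

\begin{lemma}
  \label{lemConcat}
  If $P(L(W_l)\ge K_l)\ge1/3$ for all $l$, then almost surely
  $L(X_1^{l^4d_l})\ge K_l$ for large $l$.
\end{lemma}
\begin{proof}
  The probability that none of the first $l^3d_l$ epochs after the
  origin has type $l$ and a repeat of length $K_l$ is at most
  $\exp(-l^3d_lp_l/3)$, which is summable. By the strong law of large
  numbers, these epochs end by time $O(l^3d_l)$ almost surely.
\end{proof}

Choose $a\in[0,1]$ and $B'>B$ such that $A<\kappa_a(B')^{-\alpha}$. The
alphabet will be the integers modulo $D$, where
$\lambda:=(\log D)/B'\ge1$. Fix a type $l$ and put
$b:=\lceil al\rceil$ and $R:=\lceil(2-a)l\rceil$. An index
$r\in\{1,\dots,R\}$ is called a \emph{test} if $r\le b$ or $r>l$. The
number of tests up to $r$ is $\phi_r:=\min\{r,b\}+(r-l)_+$, and
$\phi_R\le l+1$. In analogy to (\ref{Cost}) and (\ref{Kappa}), define
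\begin{align}
  \Gamma(r',r)&:=r-r'+\frac1q\Big[\frac{\phi_r}{\gamma}
  +\Big(\frac1\nu-\frac1\gamma\Big)\phi_{r'}\Big],
  \\
  \label{Tau}
  \tau_r&:=\min_{0\le r'<r}\big\{\tau_{r'}+[\lambda\Gamma(r',r)]^\alpha\big\},
  \qquad\tau_0:=0 .
\end{align}
Since $\Gamma(r,r+1)\ge1$ and $\Gamma(r',r+1)\ge\Gamma(r',r)+1$, we
have $\tau_{r+1}\ge\tau_r+1$. So the integers
$s_r:=\lceil\tau_r\rceil$ are strictly increasing. Put $K_l:=s_R$. We
have $\Gamma(r',r)\ge l\,c_a(r'/l,r/l)$, and $c_a$ increases in its
second argument. Dividing an optimal chain in (\ref{Tau}) by $l$ and
lowering its last point to $2-a$, we obtain a partition. Therefore
\begin{align}
  \label{SlotLength}
  \kappa_a(\lambda l)^\alpha\le K_l\le[\lambda\Gamma(0,R)]^\alpha+1=O(l^\alpha).
\end{align}

A \emph{slot} is a random string $\xi_1^{K_l}$ generated from left to
right as follows. Positions $s_1,\dots,s_R$ receive fresh uniformly
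distributed symbols. A test $r$ \emph{fails} if $\xi_{s_r}\ne0$. Any
other position receives $0$ if no test has failed so far, and a fresh
uniform symbol otherwise. Recursion (\ref{Tau}) places the random
symbols just densely enough for the following bound.

\begin{lemma}
  \label{lemSlot}
  For $0\le v<v+k\le K_l$, we have
  \begin{align}
    \label{SlotBound}
    \Big(\E\big\|P(\xi_{v+1}^{v+k}=\cdot\,|\xi_1^v)\big\|_\gamma^\nu\Big)^{1/\nu}
    \le(k+1)D^2e^{-qB'k^\beta}.
  \end{align}
\end{lemma}
\begin{proof}
  Let $r'$ be the last index with $s_{r'}\le v$. If a test has failed
  by time $v$, the conditional distribution is uniform and its norm is
  $D^{-qk}\le e^{-qB'k^\beta}$. The opposite event has probability
  $D^{-\phi_{r'}}$, and on it the conditional distribution is a fixed
  vector $f$. It suffices to show that
  $D^{-\phi_{r'}/\nu}\|f\|_\gamma\le kD^2e^{-qB'k^\beta}$.

  Write $f=f_1+\dots+f_k$. For $j<k$, vector $f_j$ is the restriction
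  of $f$ to the strings whose first failure is at position $v+j$, and
  $f_k$ is the rest. Fix $j$ and let $r>r'$ be the first index with
  $s_r\ge v+j$. The strings in the support of $f_j$ pass all tests up
  to $r-1$, and their last $k-j$ symbols are fresh. Hence
  \begin{align*}
    \|f_j\|_1\le D^{-(\phi_r-1-\phi_{r'})},\qquad
    \|f_j\|_\infty\le D^{-(r-1-r')-(k-j)}.
  \end{align*}
  From $\|f_j\|_\gamma\le\|f_j\|_1^{1/\gamma}\|f_j\|_\infty^q$ we get
  \begin{align*}
    D^{-\phi_{r'}/\nu}\|f_j\|_\gamma\le D\cdot D^{-q[\Gamma(r',r)+k-j]}.
  \end{align*}
  By (\ref{Tau}), we have
  $j-1\le s_r-s_{r'}-1\le[\lambda\Gamma(r',r)]^\alpha$. Thus
  \begin{align*}
    [\Gamma(r',r)+k-j]\log D\ge B'[(j-1)^\beta+k-j]\ge B'(k^\beta-1).
  \end{align*}
  Since $e^{qB'}\le D$, summing over $j$ finishes the proof.
\end{proof}

The string $W_l$ is obtained from $2D^{l+1}$ independent slots, so
$d_l=2D^{l+1}K_l$. Call the first $s_l$ symbols of a slot its
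\emph{head} and the remaining ones its \emph{tail}. The slots are
output one after another. Heads are output unchanged. To each tail we
add, symbolwise modulo $D$, the tail that was output for the most
recent earlier slot of the epoch with the same head. If there is no
such slot, the tail is output unchanged. Let $(X_i)$ be the
concatenation process for these $W_l$.

First we bound the entropy. Fix $B''\in(B,B')$. The right-hand side of
(\ref{SlotBound}) is at most $Ce^{-qB''k^\beta}$ for all $k$, with a
constant $C\ge1$. We choose $l_0$ so that it is at most
$e^{-qB''k^\beta}$ for $k\ge l_0$. Note that $K_l\ge l$. Let $(\xi_i)$
now denote the concatenation of all slots before the additions, and
let $\mathcal{G}$ be generated by the skeleton and $\xi_{-\infty}^0$.
Each $X_i$ is the sum of $\xi_i$ and a function of the skeleton and of
$\xi_{-\infty}^{i-1}$. So $X_{-\infty}^0$ is
$\mathcal{G}$-measurable and, given $\mathcal{G}$, the block $X_1^k$
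is a bijective image of $\xi_1^k$. The slot boundaries cut $\xi_1^k$
into conditionally independent pieces of lengths $k_1,k_2,\dots$, and
all but at most two of them are whole slots. The norm of a product
distribution is the product of the norms, and
$\sum_jk_j^\beta\ge k^\beta$. Applying Lemma \ref{lemSlot} given the
skeleton, we obtain
\begin{align*}
  \Big(\E\big\|P(X_1^k=\cdot\,|\mathcal{G})\big\|_\gamma^\nu\Big)^{1/\nu}
  \le C^2e^{-qB''k^\beta}.
\end{align*}
By the Jensen inequality, $H_{\gamma,\nu}(k|\infty)\ge Bk^\beta$ for
large $k$.

Next we bound the maximal repetition. A slot passes all tests with
probability at least $D^{-l-1}$. So the second half of an epoch
contains such a slot with probability at least $1-1/e$. The head of the
first such slot is a string that has probability $D^{-l}$ in any slot.
So, given the second half, this head also appears in the first half
with probability at least $1-1/e$. A slot that passes all tests has a
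zero tail. Hence, when both events occur, its output is an exact copy
of the output of an earlier slot. Thus
$P(L(W_l)\ge K_l)\ge(1-1/e)^2>1/3$. Since $\log(l^4d_l)\sim l\log D$,
Lemma \ref{lemConcat}, bound (\ref{SlotLength}), and monotonicity in
$n$ give
\begin{align}
  \liminf_{n\to\infty}\frac{L(X_1^n)}{(\log n)^\alpha}
  \ge\kappa_a\Big(\frac{\lambda}{\log D}\Big)^\alpha
  =\kappa_a(B')^{-\alpha}>A\text{ a.s.}
\end{align}
This proves Theorem \ref{theoSharp}.

\section{Proof of Theorem \ref{theoLower}}
\label{secLower}

Part (i) rests on the following inequality from \cite[Section 3]{D18}.
For any stationary process over a countable alphabet and $n>k$,
\begin{align}
  \label{KacBound}
  P(L(X_1^n)<k)\le\frac{H(k)+1}{\log(n-k+1)}.
\end{align}
Fix $T>0$ and put $n_l:=\lceil\exp(e^l)\rceil$ and
$k_l:=\lceil T(e^{l+1}/\varphi(l))^\alpha\rceil$. We have
$H(k)+1=O(k^\beta)$ for all $k\ge1$, so (\ref{KacBound}) gives
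$P(L(X_1^{n_l})<k_l)=O(e^{-l}+1/\varphi(l))$. This is summable. Hence,
almost surely, for large $l$ and $n_l\le n<n_{l+1}$ we have
$L(X_1^n)\ge k_l\ge T\ell_\varphi(n)$. As $T$ is arbitrary, part (i)
follows.

For part (ii), we build a process that occasionally displays the
digits of a long counter, which prevents repeats. By the Abel-Dini
theorem, the series $\sum_m1/\psi(m)$ diverges for
$\psi(m):=\varphi(m)[1+\sum_{j\le m}1/\varphi(j)]$. So the
nondecreasing integers $g_m:=\lceil\log_2\psi(m)\rceil$ satisfy
$2^{g_m}/\varphi(m)\to\infty$ and $\sum_m2^{-g_m}=\infty$. The last
series still diverges when restricted to the set of \emph{levels}
\begin{align*}
  \Lambda:=\{m\ge m_0:2^{g_m}\le m^2\}.
\end{align*}
Put $J_m:=\lfloor\delta2^{\beta m+g_m}\rfloor$, where
$\delta\in(0,1)$ will be chosen depending only on $\beta$ and $B$.
Take $m_0$ so large that $\sum_{m\in\Lambda}J_m2^{-m}<1$, that
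$J_m\ge1$ for all levels, and that $J_{m'}>J_m+g_m$ for all levels
$m'>m$. By the first condition, we can successively assign to each
level $m$ residue classes $S_{m,0},\dots,S_{m,J_m-1}$ modulo $2^m$ so
that all classes of all levels are disjoint.

Let $x=\sum_{j\ge0}x_j2^j$ be a $2$-adic integer. Level $m$ is
\emph{active at $x$} if $x_j=0$ for $m+J_m\le j<m+J_m+g_m$. Define
\begin{align}
  f_m(x):=
  \begin{cases}
    x_{m+r}&\text{if $x\in S_{m,r}$ and level $m$ is active at $x$},\\
    0&\text{otherwise}.
  \end{cases}
\end{align}
Then $f:=\sum_{m\in\Lambda}f_m$ takes values in $\{0,1\}$. For
$x\ne0$, let $v(x)$ be the index of the lowest nonzero digit of $x$.
Let $\omega$ be a $2$-adic integer with independent fair digits and put
\begin{align}
  X_i:=\big(v(\omega+i)\bmod2,\ f(\omega+i)\big).
\end{align}
This process is stationary and ergodic, being a factor of the odometer
$\omega\mapsto\omega+1$.

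\begin{lemma}
  \label{lemEntropy}
  We have $H(k)\le C_\beta\delta k^\beta+O(\log^2k)$, where $C_\beta$
  depends only on $\beta$.
\end{lemma}
\begin{proof}
  Put $M:=\lceil3(1-\beta)^{-1}\log_2k\rceil$ and
  $U:=\omega\bmod2^M$. The entropy of $U$ is $O(\log k)$. The first
  coordinate of $X_i$ is determined by $U$ unless $2^M$ divides
  $\omega+i$. So, given $U$, the first coordinates of $X_1^k$ have
  entropy at most $k2^{-M}=o(1)$. The bit $\sum_{m>M}f_m(\omega+i)$ is
  nonzero with probability at most
  $\sum_{m>M}m^22^{(\beta-1)m}=O(k^{-2})$. So $k$ such bits also have
  entropy $o(1)$. It remains to bound the entropies of the vectors
  $V_m:=(f_m(\omega+i))_{i=1}^k$ given $U$, for levels $m\le M$.

  If $J_m\le M$, then $V_m$ depends on $m+J_m+g_m=O(\log k)$ digits of
  $\omega$. Suppose that $J_m>M$. Let $I_m\in\{0,1\}^k$ record at which
  of the points $\omega+1,\dots,\omega+k$ level $m$ is active. Since
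  $2^{m+J_m}\ge k$, this sequence changes its value at most once. Hence
  its entropy is at most $\log2k$, and $P(I_m\ne0)\le2^{1-g_m}$. Given
  $U$ and $I_m$, vector $V_m$ is a function of $J_m$ digits of
  $\omega$, and it vanishes if $I_m=0$. Moreover, $U$ and $I_m$
  determine the positions at which level $m$ displays a digit. The
  expected number of these positions is $kJ_m2^{-m-g_m}$. Therefore the
  entropy of $V_m$ given $U$ and $I_m$ is at most
  \begin{align*}
    \min\{J_m2^{1-g_m},kJ_m2^{-m-g_m}\}
    \le\delta\min\{2^{\beta m+1},k2^{(\beta-1)m}\}.
  \end{align*}
  We sum the first term over $2^m\le k$ and the second one over
  $2^m>k$. Both series are geometric, and their total is at most
  $C_\beta\delta k^\beta$. The other contributions add up to
  $O(M\log k)$.
\end{proof}

\begin{lemma}
  \label{lemCounter}
  Let $m\in\Lambda$ and $n:=2^{m+J_m-1}$. Let $E_m$ be the event that
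  $\omega_j=0$ for $m+J_m-1\le j<m+J_m+g_m$. Then $L(X_1^n)<2^{m+1}$
  on $E_m$.
\end{lemma}
\begin{proof}
  On $E_m$, adding $i\le n$ to $\omega$ causes no carry into digit
  $m+J_m$. So level $m$ is active at $\omega+1,\dots,\omega+n$. Suppose
  that $X_{j+1}^{j+k}=X_{i+1}^{i+k}$ for $k=2^{m+1}$ and
  $0\le j<i\le n-k$. If $d:=v(i-j)<m$, then some $t\in\{1,\dots,k\}$
  satisfies $v(\omega+j+t)=d+1$. But then $v(\omega+i+t)=d$, so
  $X_{j+t}\ne X_{i+t}$. Hence $2^m$ divides $i-j$.

  The points $\omega+j+1,\dots,\omega+j+k$ include $2^m$ consecutive
  points starting from some $x$ divisible by $2^m$. On these points $f$
  displays all digits $x_m,\dots,x_{m+J_m-1}$. The other block displays,
  at the same places, the corresponding digits of $x+i-j$. Thus
  $2^{m+J_m}$ divides $i-j$, which contradicts $0<i-j<n$.
\end{proof}

Choose $\delta$ with $C_\beta\delta<B$. Then $H(k)\le Bk^\beta$ for
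large $k$ by Lemma \ref{lemEntropy}. The events $E_m$, $m\in\Lambda$,
involve disjoint sets of digits, and $P(E_m)=2^{-g_m-1}$. By the second
Borel-Cantelli lemma, infinitely many of them occur almost surely. For
a large level $m$ and $n=2^{m+J_m-1}$, we have $\log\log n\le m$ and
$\log n\ge J_m\log2$. So on $E_m$, Lemma \ref{lemCounter} yields
\begin{align}
  \frac{L(X_1^n)}{\ell_\varphi(n)}
  \le2^{m+1}\Big(\frac{\varphi(m)}{J_m\log2}\Big)^\alpha
  =O\big([\varphi(m)2^{-g_m}]^\alpha\big).
\end{align}
The right-hand side tends to zero, which proves part (ii).

\section{Proof of Theorem \ref{theoQuestion}}
\label{secQuestion}

Both examples are concatenation processes, as defined in Section
\ref{secSharp}, with $l_0=1$.

For part (i), let $W_l$ consist of two copies of the same string of
$2^l$ independent fair bits. Each bit is displayed twice. So, given the
skeleton, $X_1^k$ contains at least $k/2$ independent fair bits. Hence
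$P(X_1^k=x_1^k)\le2^{-k/2}$ and
$H_\gamma(k)\ge H_\infty(k)\ge\frac12k\log2$. On the other hand,
$L(W_l)\ge2^l$ and $d_l=2^{l+1}$. By Lemma \ref{lemConcat}, almost
surely, for large $l$ and $l^42^{l+1}\le n<(l+1)^42^{l+2}$ we have
$L(X_1^n)\ge2^l\ge n/(\log n)^5$.

For part (ii), let $W_l$ consist of $2^l$ segments, each made of $l$
zeros followed by $l$ fresh fair bits. Then $d_l=l2^{l+1}$, and $p_l$
is proportional to $l^{-3}2^{-l}$. The probability that a segment of
an epoch of type $k$ starts at position $1$ is proportional to
$2^kp_k$, that is, to $k^{-3}$. On this event $X_1^k$ consists of
zeros. Hence
\begin{align}
  H_\gamma(k)\le q^{-1}H_\infty(k)\le q^{-1}(3\log k+O(1)).
\end{align}
The expected number of epochs of types greater than $l$ that start in
$[1,2^l]$ is $O(2^l\sum_{j>l}p_j)=O(l^{-3})$, and the epoch covering
the origin has a finite type. So, almost surely, for large $l$ all
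epochs that meet $[1,2^l]$ have types at most $l$.

Condition on a skeleton with this property. In any window inside
$[1,2^l]$, the forced zeros outnumber the fresh bits by at most $l$.
So a window of length $7l$ contains at least $3l$ fresh bits. For it to
match a given earlier window, each of these bits must equal a symbol
generated before it. This has probability at most $2^{-3l}$. There are
at most $2^{2l}$ pairs of windows, so the conditional probability of
$L(X_1^{2^l})\ge7l$ is at most $2^{-l}$. By the Borel-Cantelli lemma,
almost surely $L(X_1^{2^l})<7l$ for large $l$. By monotonicity,
$L(X_1^n)=O(\log n)$, which completes the proof of Theorem
\ref{theoQuestion}.

\end{document}
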